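\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\q}{/\!\!/}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\Gad}{G_{\operatorname{ad}}}
\newcommand{\Kad}{K_{\operatorname{ad}}}
\newcommand{\Tad}{T_{\operatorname{ad}}}
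\newcommand{\hU}{\widehat U}
\newcommand{\sm}{\smallsetminus}
\newcommand{\BB}{Bia{\l}ynicki-Birula}
\newcommand{\Sw}{\'Swi\k{e}cicka}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Complete torus quotients induce complete reductive quotients]{Complete quotients by a maximal torus induce complete quotients by the group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a connected reductive group $G$ with maximal torus $T$ act on a normal complex variety, and let $U$ be maximal among the open subsets that have a good quotient by $T$. We prove that the intersection $W(U)$ of the $G$-translates of $U$ is open and has a good quotient by $G$. If $U$ is invariant under the normalizer of $T$ and $U\q T$ is complete, we prove that $W(U)\q G$ is complete as well. This settles a conjecture of \BB\ and \Sw\ from 1992, and gives a Hilbert--Mumford criterion in which no line bundle appears. As a corollary, every maximal open subset with a good quotient by $G$ has the form $W(U)$.
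\end{abstract}

\subjclass[2020]{Primary 14L24; Secondary 14L30, 53D20}

\maketitle

\section{Introduction}

Throughout, $G$ is a connected complex reductive group, $T\subseteq G$ is a maximal torus, and $N$ is the normalizer of $T$. Varieties are irreducible. Both varieties and algebraic spaces are separated and of finite type over $\C$.

Let $X$ be a normal $G$-variety, and let $H$ be $T$ or $G$. A \textbf{good quotient} of an $H$-invariant open subset $U\subseteq X$ is an affine $H$-invariant morphism $\pi\colon U\to U\q H$ to an algebraic space such that
$$\cO_{U\q H}=(\pi_*\cO_U)^H.$$
When it exists, we call $U$ a \textbf{good $H$-set}. An open subset of $U$ is \textbf{$H$-saturated} if it is the preimage of an open subspace of $U\q H$. A good $H$-set is \textbf{$H$-maximal} if it is not an $H$-saturated subset of a strictly larger good $H$-set. Likewise, an $N$-invariant good $T$-set is \textbf{$N$-maximal} if it is not a $T$-saturated subset of a strictly larger $N$-invariant good $T$-set. For any open $U\subseteq X$, put
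$$W(U):=\bigcap_{g\in G} gU=\{x\in X\mid Gx\subseteq U\}.$$

Mumford constructed good quotients from linearized ample line bundles on projective varieties \cite{GIT}. His construction is computable because of the Hilbert--Mumford criterion: if $U$ is the set of $T$-semistable points, then $W(U)$ is the set of $G$-semistable points. In particular, $W(U)$ is open and has a complete quotient. However, many good quotients come from no line bundle. Beginning with \cite{BSo}, \BB\ and his collaborators developed a program to find all of them, by treating tori first and then passing from $T$ to $G$.

For the second step, \BB\ and \Sw\ made the following conjecture in \cite{BS92}; see also \cite[Conjecture 12.1]{BB}. \emph{Let $X$ be smooth, and let $U$ be an $N$-invariant maximal good $T$-set. Then $W(U)$ is open and has a good quotient by $G$, and this quotient is complete whenever $U\q T$ is complete.}

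Several cases are known. For $G=SL_2$, the conjecture holds if $U\q T$ is complete or quasi-projective \cite{BS92}; see \cite{BSo} and \cite{Hausen2} for earlier and later results on this group. For arbitrary $G$, \BB\ and \Sw\ treated sets defined by generalized moment functions \cite{BS87}, and proved that a good quotient exists when $U=X$ \cite{BS91,BS97}. The closest result to ours is due to Hausen \cite{Hausen1}. He proved that $W(U)$ is a good $G$-set if $X$ is $\Q$-factorial and $U$ is maximal among the good $T$-sets whose quotients embed in toric varieties. Each of these results restricts either the group or the set $U$. To our knowledge, the general case has remained open. We prove it, for both possible meanings of ``maximal'' and without assuming smoothness.

\begin{theorem}\label{main}
Let $X$ be a normal $G$-variety, and let $U\subseteq X$ be a good $T$-set that is $T$-maximal or $N$-maximal.
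\begin{enumerate}
\item The set $W(U)$ is open and is a good $G$-set.
\item If $U$ is $N$-invariant, then $W(U)$ is $T$-saturated in $U$.
\item If $U$ is $N$-invariant and $U\q T$ is complete, then $W(U)\q G$ is complete.
\end{enumerate}
\end{theorem}

A non-empty good $T$-set with complete quotient is automatically $T$-maximal, so no maximality has to be checked in (3). We allow $W(U)$ to be empty.

\begin{remark}\label{sharp}
Neither hypothesis can be dropped, even for $G=SL_2$.

Let $X=G\times\C$, with $G$ acting on the first factor. Remove the closed set consisting of the points $\big(n\left(\begin{smallmatrix}1&1/c\\0&1\end{smallmatrix}\right),c\big)$ with $n\in N$ and $c\neq0$. What remains is an $N$-invariant good $T$-set $U$, but $W(U)=G\times\{0\}$ is not open.

Next, let $X=\PP^5$ be the space of binary quintics in $x$ and $y$, and let $U$ consist of those divisible by neither $x^2$ nor $y^4$. This is the stable locus of a linearization for $T$, and $U\q T$ is projective. However, $U$ is not $N$-invariant. Here $W(U)$ is the set of square-free quintics, and $W(U)\q G$ is an affine surface.
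\end{remark}

Theorem~\ref{main} shows that passing from $T$ to $G$ yields every maximal quotient.

\begin{corollary}\label{cor}
Every $G$-maximal good $G$-set in a normal $G$-variety equals $W(U)$ for some $N$-maximal good $T$-set $U$.
\end{corollary}

The main difficulty is part (3). In Mumford's setting, completeness comes from a ring of invariant sections, or from minimizing a convex function along orbits, and neither is available here. One step of our proof, Lemma~\ref{sheet}, follows a covering argument of Charton, Kessler, and Tolman \cite{CKT}. They study a K\"ahler manifold with a torus action of complexity one, and assemble special orbit closures into one set. They show that the moment map is a local homeomorphism on the orbit space of this set. Properness and convexity then force each component to be a single sheet over the tall part of the moment image \cite[Proposition 5.1]{CKT}. In particular, such a union of orbit closures cannot miss any tall level set.

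We need the analogous statement that a limit of $G$-orbit closures cannot miss $W(U)$. Since $X$ carries no moment map adapted to $U$, we use the moment map of a compactification of the group, and run the covering argument there. We then record the resulting sheet in a characteristic number, which survives degeneration and vanishes on subvarieties that miss $W(U)$. This number is built from the product of the roots, which plays a similar role for Mumford's quotients in work of Ellingsrud and Str{\o}mme \cite{ES} and Martin \cite{Martin}. Parts (1) and (2) rest instead on the valuative criteria of Alper, Halpern-Leistner, and Heinloth \cite{AHH}.

We do not know whether part (3) has a converse.

\begin{question}
Let $X$ be complete, and let $W\subseteq X$ be a good $G$-set with complete quotient. Can the set $U$ in Corollary~\ref{cor} be chosen so that $U\q T$ is complete?
\end{question}

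Sections~\ref{sec:tori} and \ref{sec:moment} contain preliminaries on torus quotients and on the moment map of a group compactification. In Section~\ref{sec:hull}, we enlarge every good $T$-set $U$ to a good $T$-set $\hU$ whose complement is a union of Borel-invariant closed sets. In Section~\ref{sec:limits}, we show that limits of orbit closures meet $W(U)$ when $T$ acts properly. Section~\ref{sec:proof} removes this last assumption and proves Theorem~\ref{main}.

\section{Good quotients by tori}\label{sec:tori}

This section collects the existence criteria on which we rely, and draws some simple consequences. Here and below, $X$ is a normal $G$-variety and $\cW=N/T$ is the Weyl group. For a cocharacter $\lambda$ of $T$, let
$$P_\lambda:=\{g\in G\mid \lim_{s\to0}\lambda(s)g\lambda(s)^{-1}\text{ exists}\}.$$
This is a parabolic subgroup. Its Levi factor $L_\lambda$ is the centralizer of $\lambda$, which is connected. Its unipotent radical $H_\lambda$ consists of the elements for which the limit is $1$.

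We quote the following result from \cite{BS91,BS97}; this formulation appears in \cite{Hausen1}.

\begin{theorem}[\BB--\Sw]\label{reduction}
A $G$-invariant open subset of $X$ is a good $G$-set exactly if it is a good $T$-set.
\end{theorem}

To recognize good $T$-sets, we map two kinds of surfaces into them.

\begin{definition}
Let $R\supseteq\C$ be a discrete valuation ring with uniformizer $\varpi$. A \textbf{test surface} is one of the following $\Gm$-schemes $S$, with three marked points $o$, $a$, and $b$.
\begin{itemize}
\item[(I)] $S=\Spec R[s]$, where $s$ has weight $1$. The points are $o=\{s=\varpi=0\}$, $a=\{s=1,\ \varpi=0\}$, and the generic point $b$ of $\{s=0\}$.
\item[(II)] $S=\Spec R[s,t]/(st-\varpi)$, where $s$ and $t$ have weights $1$ and $-1$. The points are $o=\{s=t=0\}$, $a=\{s=1,\ t=0\}$, and $b=\{s=0,\ t=1\}$.
\end{itemize}
In both cases, an invariant open set that contains $a$ and $b$ contains $S\sm o$. A morphism from $S$ or $S\sm o$ to $X$ is \textbf{$\lambda$-equivariant} if it is equivariant when $\Gm$ acts on $X$ through $\lambda$.
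\end{definition}

\begin{theorem}[Alper--Halpern-Leistner--Heinloth]\label{valuative}
A $T$-invariant open subset $U\subseteq X$ is a good $T$-set exactly if, for every test surface $S$ and every cocharacter $\lambda$ of $T$, every $\lambda$-equivariant morphism $S\sm o\to U$ extends to a morphism $S\to U$.
\end{theorem}

\begin{proof}
A good quotient of $U$ is the same as a separated good moduli space of the stack $[U/T]$. By \cite[Theorem A]{AHH}, this exists exactly if $[U/T]$ is $\Theta$-reductive and S-complete. These conditions say that morphisms $[(S\sm o)/\Gm]\to[U/T]$ extend over $o$, for test surfaces of types I and II respectively. Since $S$ is regular of dimension two, an equivariant line bundle on $S\sm o$ extends to $S$, where it is given by a character of $\Gm$. Hence an equivariant $T$-torsor on $S\sm o$ is given by a cocharacter $\lambda$, and the conditions take the stated form.
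\end{proof}

Because $X$ is separated, an extension $S\to X$ is unique if it exists. In particular, a finite intersection of good $T$-sets is good.

The next two lemmas are standard.

\begin{lemma}\label{saturated}
Let $H$ be $T$ or $G$. An $H$-invariant open subset $V$ of a good $H$-set $U$ is $H$-saturated exactly if it contains every point of $U$ of the form $\lim_{s\to0}\lambda(s)x$, where $x\in V$ and $\lambda$ is a one-parameter subgroup of $H$.
\end{lemma}

\begin{proof}
Such a limit lies in the same fiber of $\pi\colon U\to U\q H$ as $x$, so the condition is necessary. Conversely, each fiber of $\pi$ is affine and contains a unique closed orbit, which is reached from any point of the fiber by such a limit \cite[Theorem 4.2]{Birkes}. So if $V$ meets a fiber, it contains the closed orbit, and being open and invariant it contains the whole fiber. Finally, $\pi(U\sm V)$ is closed.
\end{proof}

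\begin{lemma}\label{proper}
If $U$ is a good $T$-set, then $U\q T$ is a variety. If, moreover, all $T$-stabilizers in $U$ are finite, then $T$ acts properly on $U$ and $U\q T$ is the orbit space $U/T$.
\end{lemma}

\begin{proof}
By \cite{Sumihiro}, a closed orbit $O\subseteq U$ has an invariant affine neighborhood $V\subseteq U$. This contains a saturated neighborhood $V'$ of $O$. Choose an invariant function $h$ on $V$ that is $1$ on $O$ and vanishes on $V\sm V'$. Then $\{h\neq0\}$ is affine and saturated, so its image is an affine neighborhood of the image of $O$.

Now assume that the stabilizers are finite. Then all orbits are closed. If $z$ and $\lambda(\varpi)z$ both lie in $U(R)$, the formulas $\lambda(s)z$ and $\lambda(t)^{-1}\lambda(\varpi)z$ define a $\lambda$-equivariant map $f\colon S\sm o\to U$, where $S$ has type II. Its extension sends $o$ to a point fixed by $\lambda$, so $\lambda=0$. This is the valuative criterion for properness of the action.
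\end{proof}

The following lemma lets us move limits by the Levi subgroup.

\begin{lemma}\label{levi}
Let $U$ be a good $T$-set, let $x\in U$, and assume that $y=\lim_{s\to0}\lambda(s)x$ exists in $X$. If $L_\lambda y$ meets $U$, then $y\in U$.
\end{lemma}

\begin{proof}
The set $\{l\in L_\lambda\mid ly\in U\}$ is open and dense in $L_\lambda$. So there exist a discrete valuation ring $R$ and $l\in L_\lambda(R)$ whose generic point lies in this set and whose special point is $1$. The formula $f=l\,\lambda(s)x$ defines a $\lambda$-equivariant map from the test surface of type I to $X$, and $f(a),f(b)\in U$. By Theorem~\ref{valuative}, $y=f(o)\in U$.
\end{proof}

\section{The moment map of a compactification of the group}\label{sec:moment}

In this section the variety $X$ plays no role. We study one projective $G$-variety, and determine where its moment map takes values in the Cartan subalgebra.

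Fix a maximal compact subgroup $K\subseteq G$ in which $T_K:=T\cap K$ is a maximal torus. Let $\Tad$ and $\Kad$ be the images of $T$ and $K$ in the adjoint group $\Gad$. Let $V$ be an irreducible representation of $\Gad$ with regular highest weight, and give it a $K$-invariant Hermitian product. Then $\Gad$ embeds in $\PP(\End V)$. Let $\overline G$ be its closure, and write $[g]\in\overline G$ for the image of $g\in G$.

Regard $\fp:=\sqrt{-1}\operatorname{Lie}\Kad$ as a space of traceless Hermitian operators on $V$, and put $\fa:=\fp\cap\operatorname{Lie}\Tad$. Let $\pr$ be the orthogonal projection from Hermitian operators to $\fp$ with respect to the trace form. We use this form to identify $\fa$ with $\fa^*$. The \textbf{moment map} of $\overline G$ is
$$\phi\colon\overline G\to\fp,\qquad \phi([A])=\pr\frac{AA^*}{\tr AA^*}.$$
It satisfies $\phi(kzk')=k\phi(z)k^{-1}$ for $k,k'\in K$. Let $\Omega\subseteq\fp$ be the image under $\pr$ of the positive definite operators of trace one. This set is open, convex, and $K$-invariant, and it contains $\phi(\Gad)$.

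We will reach boundary points along arcs. Every point in the closure of the image of a morphism $G\to Y$ is the limit of the image of some $g\in G(\C((t)))$. By the Cartan decomposition \cite{IM},
\begin{equation}\label{cartan}
g=h\,\lambda(t)\,h'\qquad\text{with } h,h'\in G(\C[[t]]),
\end{equation}
for some cocharacter $\lambda$ of $T$. Let $V_\lambda\subseteq V$ be the subspace on which $\lambda$ has the least weight, and let $\Pi_\lambda$ be the orthogonal projection onto it. The limit of $[g]$ in $\overline G$ is $[h(0)\Pi_\lambda h'(0)]$. It lies in $\Gad$ exactly if $\lambda$ is central.

\begin{lemma}\label{boundary}
Let $z=[h\Pi_\lambda h']$, where $h,h'\in G$ and $\lambda$ is not central. Then $\phi(z)\notin\Omega$. Moreover, if $\phi(z)\in\fa$, then $h\in NP_{-\lambda}$.
\end{lemma}

\begin{proof}
Write $h=kp$ with $k\in K$ and $p\in P_{-\lambda}$. Since $P_{-\lambda}$ preserves $V_\lambda$, we have $\xi:=\phi(k^{-1}z)=\pr\rho$, where $\rho$ is positive semidefinite of trace one with image $V_\lambda$. Let $\eta\in\fa$ be the generator of $\lambda$. Then $\tr(\xi\eta)$ is the least eigenvalue of $\eta$. As $\eta$ is not a scalar, $\tr(\xi'\eta)$ is strictly larger for all $\xi'\in\Omega$. This proves the first claim.

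The operator $\rho$ commutes with $\lambda(S^1)$, and hence so does $\xi$. After multiplying $k$ on the right by an element of $K\cap L_\lambda$, we may therefore assume that $\xi\in\fa$. Then $\xi$ is a convex combination of weights of $V_\lambda$. So it lies in the face of the weight polytope of $V$ on which $\lambda$ is minimal.

Let $\mu$ be a vertex of this face, and let $\alpha$ be a root with $\langle\alpha,\lambda\rangle<0$. The reflection $s_\alpha\mu$ is also a weight, and so
$$0\leq\langle s_\alpha\mu-\mu,\lambda\rangle=-\langle\mu,\alpha^\vee\rangle\langle\alpha,\lambda\rangle.$$
Since $\mu$ is regular, $\langle\mu,\alpha^\vee\rangle>0$. This holds at every vertex of the face, so $\langle\xi,\alpha^\vee\rangle>0$. Therefore the centralizer of $\xi$ in $G$ is contained in $L_\lambda$.

If $\phi(z)=k\xi k^{-1}$ lies in $\fa$, then it equals $n\xi n^{-1}$ for some $n\in N$. Thus $k\in nL_\lambda$, and so $h\in NP_{-\lambda}$.
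\end{proof}

The open orbit forms a single sheet over $\Omega$. This belongs to the theory of Satake compactifications \cite{BG}; we give the covering argument, in the manner of \cite[Proposition 5.1]{CKT}.

\begin{lemma}\label{sheet}
The moment map induces a diffeomorphism $\Gad/\Kad\to\Omega$. The map $\phi\colon\Gad\to\fp$ is a submersion, and the preimage of $\fa$ in $\Gad$ is $\Tad\Kad$.
\end{lemma}

\begin{proof}
Let $[A]\in\Gad$ and put $\rho=AA^*/\tr AA^*$. For non-zero $\eta\in\fp$,
$$\frac{d}{d\tau}\Big|_{\tau=0}\tr\big(\phi([e^{\tau\eta}A])\,\eta\big)=2\big(\tr(\rho\eta^2)-(\tr\rho\eta)^2\big)>0,$$
because $\rho$ is positive definite and $\eta$ is not a scalar. So $d\phi$ is onto. Since $\dim\Gad/\Kad=\dim\fp$, the induced map $\Gad/\Kad\to\Omega$ is a local diffeomorphism.

By Lemma~\ref{boundary}, $\phi^{-1}(\Omega)=\Gad$. As $\overline G$ is compact, the induced map is proper. It is therefore a covering map, and it is a diffeomorphism because its domain is connected and $\Omega$ is convex; see \cite{Ho}.

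This diffeomorphism is $T_K$-equivariant. The fixed points of $T_K$ in $\Omega$ form $\Omega\cap\fa$, and those in $\Gad/\Kad\cong\exp\fp$ form $\exp\fa$. The last claim follows.
\end{proof}

\section{The set $\hU$}\label{sec:hull}

In Mumford's theory, the $T$-unstable locus is a finite union of closed sets that are invariant under parabolic subgroups. For this reason its $G$-saturation is closed. The aim of this section is to recover that structure from maximality alone; see Proposition~\ref{hull}.

\begin{definition}
The \textbf{hull} of a $T$-invariant open subset $U\subseteq X$ is
$$\hU:=\bigcap_{B}BU,$$
where $B$ runs over the finitely many Borel subgroups that contain $T$.
\end{definition}

The hull is open and $T$-invariant, and it contains $U$. Its formation preserves inclusions and commutes with translation by $N$. Its complement is the union of the closed $B$-invariant sets $Z_B:=X\sm BU$.

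\begin{example}
Let $U$ be the set of binary quintics in Remark~\ref{sharp}. Its complement consists of two linear subspaces, each invariant under a Borel subgroup, so $\hU=U$. If we delete from $U$ the $T$-orbit of one square-free quintic, we obtain a smaller good $T$-set whose hull is again $U$.
\end{example}

The key observation is that a test surface in $\hU$ can be moved into $U$ by a map from the surface to $G$.

\begin{lemma}\label{gauge}
Let $U$ be a good $T$-set, let $S$ be a test surface, and let $f\colon S\sm o\to\hU$ be $\lambda$-equivariant. Then $f$ extends to a morphism $S\to X$. Moreover, for every Borel subgroup $B\supseteq T$ there exists $l\in B\cap L_\lambda$ with $l\,f(o)\in U$.
\end{lemma}

\begin{proof}
Put $B_\lambda:=B\cap L_\lambda$. This is a Borel subgroup of $L_\lambda$, so $H_\lambda B_\lambda$ and $H_{-\lambda}B_\lambda$ are Borel subgroups of $G$ that contain $T$. For any point $y$ of the scheme $X$, closed or not, the set of $g\in G(\C)$ with $gy\in U$ is Zariski open. For $u\in H_\lambda$ and $v\in H_{-\lambda}$, the maps
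$$u(s):=\lambda(s)u\lambda(s)^{-1}\qquad\text{and}\qquad v(t):=\lambda(t)^{-1}v\lambda(t)$$
extend to the affine line, with $u(0)=v(0)=1$.

Suppose first that $S$ has type II. Since $f(a)$ and $f(b)$ lie in $\hU$, each of the conditions
$$u\,l\,f(a)\in U\qquad\text{and}\qquad v\,l\,f(b)\in U$$
defines a non-empty open subset of the irreducible variety $H_\lambda\times H_{-\lambda}\times B_\lambda$. Choose $(u,v,l)$ satisfying both, and define $\gamma\colon S\to G$ by $\gamma=u(s)v(t)l$. This map is equivariant for conjugation by $\lambda$, so $\gamma\cdot f$ is $\lambda$-equivariant. It sends $a$ and $b$ into $U$, and hence it sends $S\sm o$ into $U$. By Theorem~\ref{valuative}, it extends to $f'\colon S\to U$. Then $\gamma^{-1}\cdot f'$ extends $f$, and $l\,f(o)=f'(o)\in U$.

As a special case, let $k\supseteq\C$ be a field and let $y\in\hU(k)$ be fixed by $\lambda$. Applying the last paragraph to the constant map with value $y$, with $R=k[[\varpi]]$, we see that
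\begin{equation}\label{fixed}
ly\in U\quad\text{for some } l\in B_\lambda.
\end{equation}

Now suppose that $S$ has type I. Then $f(b)$ is fixed by $\lambda$. By \eqref{fixed}, each of the conditions $u\,l\,f(a)\in U$ and $l\,f(b)\in U$ defines a non-empty open subset of $H_\lambda\times B_\lambda$. Choose $(u,l)$ satisfying both, and argue as before with $\gamma=u(s)l$.
\end{proof}

\begin{proposition}\label{hull}
If $U$ is a good $T$-set, then $\hU$ is a good $T$-set and $U$ is $T$-saturated in $\hU$. In particular, $U=\hU$ if $U$ is $T$-maximal or $N$-maximal.
\end{proposition}

\begin{proof}
By Lemma~\ref{gauge}, a $\lambda$-equivariant map $f\colon S\sm o\to\hU$ extends to $S$, and $f(o)\in BU$ for every $B\supseteq T$. So $f(o)\in\hU$, and $\hU$ is good by Theorem~\ref{valuative}.

Let $x\in U$, and suppose that $y=\lim_{s\to0}\lambda(s)x$ exists in $\hU$. By \eqref{fixed}, $L_\lambda y$ meets $U$, so $y\in U$ by Lemma~\ref{levi}. Hence $U$ is saturated by Lemma~\ref{saturated}. The last claim follows, since $\hU$ is $N$-invariant whenever $U$ is.
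\end{proof}

\begin{proposition}\label{open}
Let $U$ be an $N$-invariant good $T$-set with $U=\hU$. Then $W(U)$ is open and $T$-saturated in $U$.
\end{proposition}

\begin{proof}
Put $Z:=X\sm U$, and fix a Borel subgroup $B\supseteq T$. By hypothesis $Z=NZ_B$, and so
\begin{equation}\label{unstable}
X\sm W(U)=GZ=GZ_B.
\end{equation}
This set is closed, because $Z_B$ is closed and $B$-invariant and $G/B$ is complete.

Let $x\in W(U)$, and suppose that $y=\lim_{s\to0}\lambda(s)x$ exists in $U$. For $l\in L_\lambda$, the point $lx$ lies in $U$ and has limit $ly$. So Lemma~\ref{levi} gives $L_\lambda y\subseteq U$.

If $y\notin W(U)$, then $gy\in Z_B$ for some $g\in G$. By the Bruhat decomposition, we can write $g=b\,n\,u\,l$ with $b\in B$, $n\in N$, $u\in H_\lambda$, and $l\in L_\lambda$. Since $Z_B$ is $B$-invariant and $Z$ is $N$-invariant, $uly\in Z$. As $Z$ is closed and $T$-invariant, it also contains
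$$\lim_{s\to0}\lambda(s)uly=ly,$$
which is a contradiction. Thus $y\in W(U)$, and Lemma~\ref{saturated} applies.
\end{proof}

\section{Limits of orbit closures}\label{sec:limits}

In this section, $U\subseteq X$ is a non-empty $N$-invariant good $T$-set with finite $T$-stabilizers, and the variety $Q:=U/T$ is complete. Then $U$ is $T$-maximal, so Proposition~\ref{open} and \eqref{unstable} apply. Hence
$$D:=(U\sm W(U))/T$$
is closed in $Q$. We will show that the image in $Q$ of a $G$-orbit in $W(U)$ cannot degenerate into $D$.

Fix a Borel subgroup $B\supseteq T$ and put $\nu:=\dim G/B$. Cohomology has rational coefficients. Let $\Delta\in H^{2\nu}_{T_K}(\mathrm{pt})$ be the product of the positive roots. Up to sign, it is the equivariant Euler class of the real representation $\fp/\fa$.

If $T$ acts properly on a complex algebraic set $M$, then $H^*_{T_K}(M)\cong H^*(M/T)$, naturally in $M$. Indeed, the vector group $T/T_K$ acts freely and properly, and all stabilizers are finite. So $\Delta$ defines a class on $M/T$. It is a product of first Chern classes of $\Q$-line bundles.

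\begin{definition}
The \textbf{degree} of a complete subvariety $Y\subseteq M/T$ of dimension $2\nu$ is
$$\deg Y:=\langle\Delta^2,[Y]\rangle\in\Q.$$
\end{definition}

Suppose that an equivariant morphism induces a surjection $Y'\to Y$ of complete varieties, with $\dim Y'=2\nu$. If $\dim Y=2\nu$, then $\deg Y'$ is a positive multiple of $\deg Y$. Otherwise $\deg Y'=0$. We will use this for closed invariant subsets of $U\times G/B$ and $U\times\overline G$. On these, $T$ acts properly and the orbit spaces are projective over $Q$.

The first lemma is a version of an observation in \cite{ES,Martin}.

\begin{lemma}\label{zero}
Every closed subvariety $Y\subseteq D$ of dimension $2\nu$ has degree zero.
\end{lemma}

\begin{proof}
Consider the closed $T$-invariant set
$$I:=\{(y,gB)\in U\times G/B\mid g^{-1}y\in Z_B\}.$$
By \eqref{unstable}, the proper map $I/T\to D$ is surjective. If $n\in N$, then $nZ_B$ is disjoint from $U$. So the projection $I\to G/B$ misses the $T$-fixed points.

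Identify $G/B$ with the $K$-orbit in $\fp$ of a regular element of $\fa$. This orbit meets $\fa$ exactly in the $T$-fixed points. Hence the composite $I\to G/B\to\fp/\fa$ is $T_K$-equivariant and nowhere zero, and so $\Delta=0$ in $H^*(I/T)$. Choose a closed subvariety $Y'\subseteq I/T$ that is generically finite over $Y$. Then $\deg Y'=0$, and therefore $\deg Y=0$.
\end{proof}

For $x\in W(U)$, let $Y_x\subseteq Q$ be the closure of the image of $Gx$.

\begin{lemma}\label{nonzero}
For every $x\in W(U)$, the variety $Y_x$ has dimension $2\nu$ and non-zero degree.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the closure in $U\times\overline G$ of the orbit
$$\Gamma^\circ:=\{(gx,[g])\mid g\in G\}.$$
The stabilizer of $(x,[1])$ is central, and hence is a finite subgroup of $T$. So $\Gamma/T$ is a complete variety of dimension $2\nu$ that contains $\Gamma^\circ/T=T\backslash G$ as a dense open subset. It maps onto $Y_x$. Thus it is enough to prove that $\deg(\Gamma/T)=\pm|\cW|$.

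Consider the continuous $T_K$-equivariant map
$$\sigma\colon\Gamma\to\fp/\fa,\qquad \sigma(y,z)=\phi(z)\bmod\fa.$$
We claim that $\sigma$ has no zeros on $\Gamma\sm\Gamma^\circ$. Write a point $(y,z)$ of this set as the limit of $(gx,[g])$, with $g=h\lambda(t)h'$ as in \eqref{cartan}. We will use the following consequence of properness:
\begin{equation}\label{nojump}
\text{if } w \text{ and } \lambda(t)w \text{ both lie in } U(\C[[t]]), \text{ then } \lambda=0.
\end{equation}
Since $Gx\subseteq U$, we may take $w=cx$ for any $c\in G(\C[[t]])$, provided that $\lambda(t)cx$ has a limit in $U$.

If $\lambda$ is central, then $gx=\lambda(t)hh'x$, so \eqref{nojump} gives $\lambda=0$ and $(y,z)\in\Gamma^\circ$. Hence $\lambda$ is not central. Suppose that $\sigma(y,z)=0$. By Lemma~\ref{boundary}, $h(0)=np$ with $n\in N$ and $p\in P_{-\lambda}$. The arc $\lambda(t)h'x=h^{-1}gx$ has limit $h(0)^{-1}y$. Therefore
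$$\lambda(t)\,\big(\lambda(t)^{-1}p\,\lambda(t)\big)\,h'x=p\,\lambda(t)h'x$$
has limit $n^{-1}y$, which lies in $U$ because $U$ is $N$-invariant. But $\lambda(t)^{-1}p\lambda(t)$ lies in $G(\C[[t]])$, so this contradicts \eqref{nojump}. The claim is proved.

By Lemma~\ref{sheet}, $\sigma$ is transverse to $0$ on $\Gamma^\circ$, and its zero set is
$$\Sigma=\{(gx,[g])\mid g\in TK\}.$$
This set is $T$-invariant, and $\Sigma/T=T_K\backslash K$ is a compact submanifold of $T\backslash G$. Pulling back the equivariant Thom class of $\fp/\fa$ by $\sigma$ gives a lift of $\pm\Delta$ to
$$H^{2\nu}_{T_K}(\Gamma,\Gamma\sm\Sigma)\cong H^{2\nu}\big(\Gamma/T,(\Gamma\sm\Sigma)/T\big).$$
By excision and transversality, this lift is the Thom class of $\Sigma/T$ in $T\backslash G$, up to sign. On $T_K\backslash K$, the class $\Delta$ is the Euler class of the tangent bundle, again up to sign. Consequently,
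$$\deg(\Gamma/T)=\pm\langle\Delta,[T_K\backslash K]\rangle=\pm\chi(T_K\backslash K)=\pm|\cW|.\qedhere$$
\end{proof}

Comparing the two lemmas gives the result on which completeness depends.

\begin{proposition}\label{limit}
Let $C$ be a smooth curve, let $c_0\in C$, and let $x\colon C\sm c_0\to W(U)$ be a morphism. Then there exists $w\in W(U)$ such that $(w,c_0)$ lies in the closure of
$$\{(g\,x(c),c)\mid g\in G,\ c\neq c_0\}\subseteq X\times C.$$
\end{proposition}

\begin{proof}
Let $\mathcal Y\subseteq Q\times C$ be the closure of the image of this set. It is irreducible, and it is proper and dominant over $C$, hence flat. The image contains a dense open subset of $\mathcal Y$. So $\dim\mathcal Y=2\nu+1$, and the fiber over a general point $c$ is supported on $Y_{x(c)}$.

By conservation of number \cite[\S10.2]{Fulton}, the cycles of all the fibers have the same degree. This degree is non-zero by Lemma~\ref{nonzero}. So by Lemma~\ref{zero}, some component of the fiber over $c_0$ is not contained in $D$. Choose $w\in W(U)$ whose image lies on this component. Since the orbit map $U\to Q$ is open, $w$ has the required property.
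\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

It remains to deal with positive-dimensional stabilizers. We remove them by a standard device of geometric invariant theory: we multiply $X$ by a projective variety with a generic linearization.

\begin{lemma}\label{perturb}
Let $U\subseteq X$ be a non-empty $N$-invariant good $T$-set with complete quotient. Then there exist a normal projective $G$-variety $F$, a point $f\in F$, and an $N$-invariant good $T$-set $U'\subseteq X\times F$ with finite $T$-stabilizers and complete quotient, such that
$$U\times Gf\subseteq U'\subseteq U\times F.$$
\end{lemma}

\begin{proof}
Embed $G$ as a closed subgroup of some $SL(E)$. Let $F_0$ be the normalization of the closure of $G$ in $\PP(\End E\oplus\C)$, with the left action of $G$. The pullback $\cL_0$ of $\cO(1)$ is ample, and it has an invariant section $\sigma_0$ whose non-vanishing locus is $G$. Put $F:=F_0\times G/B$ and $f:=(1,B)$.

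Only finitely many subgroups of $T$ occur as stabilizers in $X\times F$. Choose a non-zero cocharacter in each one of positive dimension, and call the resulting finite set $\Lambda$. Choose a character $\mu$ of $T$ such that the associated line bundle $\cL_\mu$ on $G/B$ is ample and $\langle w\mu,\lambda\rangle\neq0$ for all $w\in\cW$ and $\lambda\in\Lambda$. For large $m$, the ample bundle $\cL:=\cL_0^m\boxtimes\cL_\mu$ has the following two properties.

First, each $\lambda\in\Lambda$ acts non-trivially on the fiber of $\cL$ at every point of $F$ that it fixes. Indeed, its weight there has the form $mj\pm\langle w\mu,\lambda\rangle$ with $j\in\mathbb Z$, and this is non-zero once $m>|\langle w\mu,\lambda\rangle|$.

Second, $\cL$ has a $G$-invariant section that does not vanish at $f$. To see this, take a section $\tau$ of $\cL_\mu$ that does not vanish at $B$. Then $(g,b)\mapsto(g\tau)(b)$ is an invariant section over $G\times G/B$, and its product with $\sigma_0^m$ extends to $F$ for large $m$.

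Let $\pi\colon U\to U\q T$ be the quotient map. Let $U'\subseteq U\times F$ be the union, over all affine open subsets $A\subseteq U\q T$, of the $T$-semistable loci of $\pi^{-1}(A)\times F$ with respect to $\cL$. By \cite{GIT}, $U'$ has the good quotient
$$\operatorname{Proj}_{\,U\q T}\ \bigoplus_{k\geq0}\big(\pi_*\cO_U\otimes H^0(F,\cL^k)\big)^T.$$
This is projective over $U\q T$, and hence complete. The set $U'$ is $N$-invariant, because $N$ normalizes $T$ and acts on $U$, $F$, and $\cL$. A one-parameter subgroup that fixes a semistable point acts trivially on the fiber of $\cL$ there. So the first property shows that the stabilizers in $U'$ are finite. The second property shows that $U\times Gf\subseteq U'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition~\ref{hull}, $U=\hU$. The set $U_1:=\bigcap_{n\in N}nU$ is a finite intersection of good $T$-sets, so it is an $N$-invariant good $T$-set. Its hull is contained in $n\hU=nU$ for every $n\in N$, so $U_1$ is its own hull. By Proposition~\ref{open}, $W(U)=W(U_1)$ is open and $T$-saturated in $U_1$. Hence it is a good $T$-set, and so a good $G$-set by Theorem~\ref{reduction}. This proves (1). It also proves (2), where $U_1=U$.

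For (3), we may assume that $W(U)$ is non-empty. Let $q\colon W(U)\to W(U)\q G$ be the quotient map. Let $C$ be a smooth curve and let $c_0\in C$. We must show that every morphism $\bar x\colon C\sm c_0\to W(U)\q G$ extends over $c_0$. It suffices to do so after passing to a branched cover of a neighborhood of $c_0$. Since $q$ is surjective, we may thus assume that $\bar x=q\circ x$ for a morphism $x\colon C\sm c_0\to W(U)$.

Take $F$, $f$, and $U'$ from Lemma~\ref{perturb}. Then
$$W(U)\times\{f\}\subseteq W(U')\subseteq W(U)\times F.$$
Apply Proposition~\ref{limit} to the normal $G$-variety $X\times F$, the set $U'$, and the curve $c\mapsto(x(c),f)$. Projecting to $X$, we obtain $w\in W(U)$ such that $(w,c_0)$ lies in the closure of $\{(g\,x(c),c)\}$. Therefore $(q(w),c_0)$ lies in the closure of the graph of $\bar x$. This closure is separated, quasi-finite, and birational over the smooth curve $C$, and it surjects onto $C$. So it maps isomorphically to $C$, and $\bar x$ extends.
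\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $W$ be a $G$-maximal good $G$-set. By Theorem~\ref{reduction}, it is an $N$-invariant good $T$-set. Since $X$ is noetherian, $W$ is a $T$-saturated subset of some $N$-maximal good $T$-set $U$. Then $W\subseteq W(U)$, and $W(U)$ is a good $G$-set by Theorem~\ref{main}.

Let $x\in W$, and let $\lambda$ be a one-parameter subgroup of $G$ such that $y=\lim_{s\to0}\lambda(s)x$ exists in $W(U)$. Choose $g\in G$ so that $g\lambda g^{-1}$ takes values in $T$. Then $gy\in U$ is the limit of $gx\in W$ under this cocharacter. Since $W$ is $T$-saturated in $U$, it contains $gy$, and hence $y$. By Lemma~\ref{saturated}, $W$ is $G$-saturated in $W(U)$. The maximality of $W$ now gives $W=W(U)$.
\end{proof}

\end{document}
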